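\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[a4paper,scale=0.75,centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\hb}{\hat\beta}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\nn}[1]{\llbracket #1\rrbracket}

\title[Sharp conditions for heavy-tail polynomial chaos]{Polynomial chaos with heavy-tail disorder:\\ necessary and sufficient conditions for the scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider multilinear polynomials of unbounded degree in independent variables attracted, without centering, to a $\gamma$-stable law. For every $\gamma\in(0,2)$, on bounded and unbounded domains, we give deterministic conditions on the coefficients that are necessary and sufficient for the limiting L\'evy chaos to exist and for the discrete chaos to converge to it. The main tool is a two-sided estimate for multiple stable integrals of order $k$, with constants $C^k$, which holds down to the geometric mean. For the remaining case, in which $\gamma=1$ and a centering is needed, we give a sufficient condition. We also prove that subcritical continuum partition functions are strictly positive, and we obtain the scaling limit of the long-range directed polymer in environments with infinite mean.
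\end{abstract}

\maketitle

\section{Introduction and presentation of the results}

The partition function of a lattice system in a random field is a multilinear polynomial in the field, whose coefficients are the correlation functions of the pure system. Caravenna, Sun and Zygouras \cite{CSZ} used this to obtain intermediate disorder limits when the field has finite variance. Berger and Lacoin \cite{BL21,BL22} treated the nearest-neighbour directed polymer in a field with tail exponent $\gamma<2$, and Gomez \cite{Go} recently proved a general theorem for such fields. That theorem assumes that $\gamma\in(1,2)$, that the domain is bounded, and that the coefficients converge in $L^q$ for some $q>\gamma$. The search for a general and necessary condition when $\gamma\le1$ is left open in \cite[\S2.4]{Go}.

In this article we identify the exact condition on the coefficients, for $\gamma\le 1$ as well as for $\gamma>1$.

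\subsection{Setting and first notations}

\subsubsection{Discretization and kernels}
Let $\Omega\subset\R^D$ be open, possibly of infinite volume. For $\delta>0$, let $\Omega_\delta\subset\Omega$ be finite or countable. We suppose that $\Omega$ is partitioned, up to a null set, into cells $\mathcal C_\delta(x)\ni x$, $x\in\Omega_\delta$. The cells have a common volume $v_\delta$, and their diameters tend to $0$ uniformly as $\delta\downarrow0$.

A \emph{kernel} of order $k$ is a symmetric measurable function $f:\Omega^k\to\R$ (a constant if $k=0$). As in \cite{Go} we put
\[
\|f\|_{L^q}^q=\frac1{k!}\int_{\Omega^k}|f|^q .
\]
A \emph{discrete kernel} is a symmetric function on $\Omega_\delta^k$ that vanishes on the diagonals. We view it as a function of $k$-element subsets of $\Omega_\delta$, and also as a kernel that is constant on products of cells.

A \emph{box} is a product of bounded half-open intervals whose closure lies in $\Omega$. Given disjoint boxes $B_1,\dots,B_n$ and real numbers $a_I$, for $I\subset\{1,\dots,n\}$ with $|I|=k$, let $g(x_1,\dots,x_k)=a_I$ if the $x_j$ lie in $k$ distinct boxes whose indices form $I$, and $g=0$ otherwise. Such kernels are called \emph{simple}; they form a vector space. We write $g_\delta$ for the discrete kernel obtained by restricting $g$ to $\Omega_\delta^k$.

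\subsubsection{Disorder and noise}
Let $(\omega_x)$ be i.i.d. We assume that $T(t)=\P(|\omega|>t)$ is regularly varying with index $-\gamma$, where $\gamma\in(0,2)$, and that $\P(\omega>t)/T(t)\to c_+=1-c_-$. Choose $V_\delta$ with $T(V_\delta)\sim v_\delta$. The disorder is attracted to a stable law \emph{without centering} when
\begin{equation}\label{strict}
b:=\lim_{t\to\infty}\frac{\E[\omega\ind_{|\omega|\le t}]}{t\,T(t)}\quad\text{exists in }\R .
\end{equation}
This always holds if $\gamma<1$. If $\gamma>1$ it means that $\E\omega=0$. If $\gamma=1$ it forces $c_+=c_-$, and it holds for symmetric laws.

Under \eqref{strict} we put $m_\delta=0$. The only other case we consider is the \emph{non-strict Cauchy case}, where $\gamma=1$ and \eqref{strict} fails. There we put $m_\delta=\E[\omega\ind_{|\omega|\le V_\delta}]$ and $b=0$. In both cases, let
\[
\xi_x=\frac{\omega_x-m_\delta}{V_\delta},\qquad \zeta_\delta(B)=\sum_{x\in B\cap\Omega_\delta}\xi_x .
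\]
By the stable limit theorem \cite[Ch.~XVII]{Fe}, the variables $\zeta_\delta(B)$, indexed by boxes, converge in finite-dimensional distributions to the independently scattered noise $\zeta$ given by
\[
\log\E e^{iu\zeta(B)}=|B|\Big(ibu+\int\big(e^{iuz}-1-iuz\ind_{|z|\le1}\big)\,\gamma\,\frac{c_+\ind_{z>0}+c_-\ind_{z<0}}{|z|^{1+\gamma}}\,\dd z\Big).
\]
Under \eqref{strict}, $\zeta(B)$ has the law of $|B|^{1/\gamma}Y$, where $Y$ is strictly stable, satisfies \eqref{strict}, and has $\P(|Y|>t)\sim t^{-\gamma}$. Convergence \emph{jointly with the noise} means jointly with $(\zeta_\delta(B_i))_{i\le n}$, for every finite family of boxes.

\subsubsection{The chaos}
We write $\xi^I=\prod_{x\in I}\xi_x$, and similarly for other families. For a finitely supported discrete kernel $f$ and a simple kernel $g$, set
\[
X_\delta(f)=\sum_{I\subset\Omega_\delta,\,|I|=k}f(I)\,\xi^I,\qquad X(g)=\sum_I a_I\prod_{i\in I}\zeta(B_i).
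\]
We say that the multiple integral $X(f)=\frac1{k!}\int f\,\dd\zeta^{\otimes k}$ \emph{exists} if there are simple kernels $g_n\to f$ a.e.\ such that $X(g_n)$ converges in probability. Given discrete kernels $\psi_\delta^{(k)}$ and kernels $\psi^{(k)}$ of each order $k\ge0$, our objects of study are
\[
\Phi_\delta(\hb)=\sum_{k\ge0}\hb^kX_\delta(\psi^{(k)}_\delta),\qquad \Phi(\hb)=\sum_{k\ge0}\hb^kX(\psi^{(k)}).
\]

\subsection{Main results in a nutshell}
In \eqref{norm} below we define a deterministic quasi-norm $\nn{f}$, as the value of a covering problem. For pure power tails our main result reads as follows.

\begin{theorem}\label{thm:intro}
Let $\gamma\in(0,2)$ and assume \eqref{strict}.
\begin{enumerate}[label=(\roman*)]
\item The terms of $\Phi(\hb)$ exist, and the series converges in probability for every $\hb>0$, if and only if $\sum_kR^k\nn{\psi^{(k)}}<\infty$ for every $R$.
\item Suppose this is the case. Then $\Phi_\delta$ converges in law to $\Phi$, as an entire function and jointly with the noise, for all disorders satisfying \eqref{strict} and $T(t)\sim C_0t^{-\gamma}$, if and only if
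\begin{equation}\label{sharp}
\lim_{\delta\downarrow0}\sum_{k\ge0}R^k\,\nn{\psi_\delta^{(k)}-\psi^{(k)}}=0\qquad\text{for every }R .
\end{equation}
\end{enumerate}
\end{theorem}

The kernels may have any sign. General regularly varying tails are treated in Theorem~\ref{thm:limit}. In finite volume, $\nn f$ lies between the $L^\gamma$ norm and an $L^\gamma\log^{k-1}L$ norm, up to factors $C^k$. So \eqref{sharp} is weaker than the $L^q$ hypothesis of \cite[Theorems 1.3 and 2.5]{Go}, for every $q>\gamma$.

\subsection{Earlier work}
Multiple stable integrals of a \emph{fixed} order are classical; see \cite{KW}. Rosi\'nski and Woyczy\'nski \cite{RW} characterized the existence of double integrals. Kallenberg and Szulga \cite{KS} gave recursive criteria at any fixed order, for symmetric or positive L\'evy processes. The $L^\gamma\log^{k-1}L$ condition appears in the work of Samorodnitsky and Szulga \cite{SS}. The closest relative of our covering norm that we know is Rzeszut's description \cite{Rz} of the low moments of $U$-statistics of fixed order by sums of mixed-norm spaces. For series of multiple integrals, the conditions in \cite{Go} and in Balan and Jim\'enez \cite{BJ} are sufficient ones. Necessity for a series requires lower bounds that hold with substantial probability and lose only a factor $C^k$. These bounds are the main new ingredient here.

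Several ideas are borrowed. Proving an inequality one variable at a time is the hypercontraction method of Krakowiak and Szulga \cite{KrS}; see \cite{HK} for maxima. The symmetrization in Proposition~\ref{prop:poly} is a standard device of decoupling theory \cite{KW}. Covering by small subsets follows Talagrand \cite{Ta}, and the proof of Proposition~\ref{prop:cover} is inspired by the minimal fragments of Park and Pham \cite{PP}. The first step of Proposition~\ref{prop:geo} imitates the bound on the coefficients of a polynomial by its Mahler measure.

\section{Main results: sharp conditions for heavy-tail chaos}\label{sec:main}

Fix $p\in(0,\gamma)$. For a random variable $U$, let $\|U\|_p=\E[|U|^p]^{1/p}$ and $\|U\|_0=\exp\E\log|U|$. Constants $C$ may depend on the exponents and on the law of $\omega$, but never on $k$, on $\delta$ (taken small), or on the kernels. For quantities attached to the order $k$, we write $A\asymp B$ when $C^{-k}B\le A\le C^kB$.

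\subsection{Continuum polynomial chaos}
Let $\nu$ be a $\sigma$-finite measure on $(0,\infty)$, and let $\mu=\dd x\otimes\nu$ on $E=\Omega\times(0,\infty)$. For a kernel $f$ of order $k$, define
\begin{equation}\label{norm}
\nn f_\nu^{\,p}=\inf\sum_{j=0}^k\frac1{j!}\int_{E^j}h_j\,\dd\mu^{\otimes j}.
\end{equation}
The infimum is over symmetric measurable $h_j:E^j\to[0,\infty]$, with $h_0$ a constant, such that
\[
|f(x_1,\dots,x_k)\,z_1\cdots z_k|^p\le\sum_{J\subset\{1,\dots,k\}}h_{|J|}\big((x_i,z_i)_{i\in J}\big)\qquad\mu^{\otimes k}\text{-a.e.}
\]
Clearly $\nn{f+f'}_\nu^p\le2\nn f_\nu^p+2\nn{f'}_\nu^p$. We use two choices of $\nu$:
\[
\nn f\ \text{ for }\ \nu_*((t,\infty))=t^{-\gamma},\qquad\qquad \nn f_\delta\ \text{ for }\ \nu_\delta((t,\infty))=v_\delta^{-1}T(tV_\delta).
\]

\begin{theorem}[Two-sided estimates]\label{thm:est}
Assume \eqref{strict} and let $k\ge1$.
\begin{enumerate}[label=(\roman*)]
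\item $X(f)$ exists if and only if $\nn f<\infty$. It then does not depend on the approximating sequence, and
\begin{equation}\label{two}
C^{-k}\nn f\le\|X(f)\|_0\le\|X(f)\|_p\le C^k\nn f .
\end{equation}
In particular, if $\nn f>0$, then
\begin{equation}\label{ball}
\P\big(|X(f)|\le e^{-uk}\nn f\big)\le C/u\qquad\text{for all }u>0 .
\end{equation}
\item $X_\delta$ extends by continuity to all discrete kernels with $\nn f_\delta<\infty$, and $\|X_\delta(f)\|_p\asymp\nn f_\delta$.
\item Changing $p\in(0,\gamma)$ changes these two quasi-norms by factors at most $C^k$. If $T(t)\sim C_0t^{-\gamma}$, then $\nn f_\delta\asymp\nn f$ for all discrete kernels.
\end{enumerate}
\end{theorem}

\begin{theorem}[Existence of the L\'evy chaos]\label{thm:cont}
Assume \eqref{strict}. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Each $X(\psi^{(k)})$ exists, and $\Phi(\hb)$ converges in probability for every $\hb>0$.
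\item $\sum_kR^k\nn{\psi^{(k)}}<\infty$ for every $R$.
\end{enumerate}
In that case $\Phi$ is a.s.\ entire, and $\sup_{|\hb|\le R}|\Phi(\hb)|$ has finite moments of all orders less than $\gamma$.
\end{theorem}

\subsection{Scaling limit of discrete polynomial chaos}
We suppose that (b) holds, and that $\sum_kR^k\nn{\psi_\delta^{(k)}}_\delta<\infty$ for each $\delta$ and $R$; the latter is automatic if $\Omega_\delta$ is finite. Then $\Phi_\delta$ and $\Phi$ are random entire functions. Consider two conditions on the kernels and two on the chaos.
\begin{itemize}[leftmargin=3em]
\item[(K1)] For every $k$, $\ \inf_{g\text{ simple}}\big\{\nn{\psi^{(k)}-g}+\limsup_{\delta\downarrow0}\nn{\psi_\delta^{(k)}-g_\delta}_\delta\big\}=0$.
\item[(K2)] For every $R$, $\ \limsup_{\delta\downarrow0}\sum_kR^k\nn{\psi_\delta^{(k)}}_\delta<\infty$.
\item[(L)] $\Phi_\delta\to\Phi$ in law, for locally uniform convergence on $\mathbb C$, jointly with the noise.
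\item[(M)] For every $R$, $\ \limsup_{\delta\downarrow0}\E\sup_{|\hb|\le R}|\Phi_\delta(\hb)|^p<\infty$.
\end{itemize}

\begin{theorem}[Scaling limit]\label{thm:limit}
Let $\gamma\in(0,2)$ and assume \eqref{strict}. Then
\[
\textup{(K1) and (K2)}\quad\Longleftrightarrow\quad\textup{(L) and (M)} .
\]
When these hold and $\hb_\delta\to\hb$, the variable $\Phi_\delta(\hb_\delta)$ converges to $\Phi(\hb)$ in law, with convergence of all absolute moments of order less than $\gamma$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item If $1<p<\gamma$, these conditions hold as soon as, for every real $\hb>0$, the variables $\Phi_\delta(\hb)$ converge in law to $\Phi(\hb)$ jointly with the noise and $\limsup_\delta\|\Phi_\delta(\hb)\|_p<\infty$.
\item If $\omega$ is strictly stable, then \textup{(L)} implies \textup{(M)}.
\item If $T(t)\sim C_0t^{-\gamma}$, then \textup{(K1)} and \textup{(K2)} together are equivalent to \eqref{sharp}.
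\end{enumerate}
\end{theorem}

Item (i) says that, for $\gamma>1$, (K1) and (K2) are equivalent to the convergence and moment conclusions of \cite[Theorem 2.5]{Go} holding at every $\hb$. Theorem~\ref{thm:intro} follows from Theorems~\ref{thm:cont} and~\ref{thm:limit}, since strictly stable laws have pure power tails.

\subsection{Explicit conditions}
Fix $q\in(\gamma,2]$. With the convention $(\log_+y)^0=1$, put
\begin{align*}
\|f\|_{\log}&=\inf\Big\{t>0:\ \frac1{k!\,(k-1)!}\int_{\Omega^k}\Big|\frac ft\Big|^\gamma\Big(\log_+\Big|\frac ft\Big|\Big)^{k-1}\le1\Big\},\\
\|f\|_{\mix}^p&=\sum_{j=0}^k\frac1{j!}\int_{\Omega^j}\Big(\frac1{(k-j)!}\int_{\Omega^{k-j}}|f(y,y')|^q\,\dd y'\Big)^{p/q}\dd y .
\end{align*}

\begin{proposition}\label{prop:explicit}
For $k\ge1$ we have $\|f\|_{L^\gamma}\le\nn f$ and $\nn f+\nn f_\delta\le C^k\|f\|_{\mix}$. If $|\Omega|<\infty$, then, with constants depending also on $|\Omega|$,
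\[
\nn f\le C^k\|f\|_{\log},\qquad \|f\|_{\log}+\|f\|_{\mix}\le C^k\|f\|_{L^q}.
\]
\end{proposition}

The mixed norm gives a sufficient condition that also covers the non-strict Cauchy case. In that case $X$ and $X_\delta$ are defined by continuity with respect to $\|\cdot\|_{\mix}$.

\begin{theorem}[A sufficient condition for every $\gamma$]\label{thm:mix}
Assume \eqref{strict} or $\gamma=1$. Suppose that, for every $R$,
\[
\sum_kR^k\|\psi^{(k)}\|_{\mix}<\infty\qquad\text{and}\qquad\lim_{\delta\downarrow0}\sum_kR^k\|\psi_\delta^{(k)}-\psi^{(k)}\|_{\mix}=0 .
\]
Then $\Phi$ is well defined, and \textup{(L)} and \textup{(M)} hold. If $|\Omega|<\infty$, one may replace $\|\cdot\|_{\mix}$ by $\|\cdot\|_{L^q}$.
\end{theorem}

Thus the $L^q$ hypotheses of \cite[Theorem 2.5]{Go} suffice for every $\gamma\in(0,2)$.

\subsection{Back to disordered systems}
Let $\mathrm P_\delta$ be the law of a field $\sigma\in\{0,1\}^{\Omega_\delta}$, and let $J_\delta>0$. Put $\psi_\delta^{(k)}(I)=J_\delta^k\,\mathrm E_\delta[\sigma^I]$. The partition function is then
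\[
Z_\delta=\mathrm E_\delta\prod_{x\in\Omega_\delta}\big(1+\beta_\delta(\omega_x-m_\delta)\sigma_x\big)=\Phi_\delta(\beta_\delta V_\delta/J_\delta).
\]
The convergence of Gibbs measures in \cite[Theorem 2.7]{Go} assumes that the limit is a.s.\ positive, and a general proof of this is left open there. It was known for directed polymers \cite{BL22,Go}, and for the pinning model by work of Faug\`ere and Lacoin reported in \cite[\S3.1]{Go}.

\begin{theorem}[Strict positivity]\label{thm:pos}
Let $\gamma\in(1,2)$, $\E\omega=0$ and $\omega>-1$. Assume \textup{(K1)}, \textup{(K2)}, the subcriticality condition $V_\delta/J_\delta\to\infty$, and $\limsup_\delta\|\psi_\delta^{(1)}\|_{L^1}<\infty$. Then $\Phi(\hb)>0$ a.s., for every $\hb\ge0$.
\end{theorem}

These assumptions hold for the subcritical systems of \cite[\S2.3]{Go}. The positivity hypothesis (c) of \cite[Theorem 2.7]{Go} can therefore be dropped.

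Next, let $(S_n)$ be an aperiodic random walk on $\mathbb Z^d$, with law $\mathrm P$, such that $S_n/a_n$ converges to a non-degenerate strictly $\alpha$-stable law, $\alpha\in(0,2]$. Call its density $\rho_1$, and let $\rho_t(x)=t^{-d/\alpha}\rho_1(t^{-1/\alpha}x)$. Take $\Omega=(0,1)\times\R^d$ and $\delta=1/N$, with cells of volume $v_N=N^{-1}a_N^{-d}$ indexed by $(n,y)\in\{1,\dots,N\}\times\mathbb Z^d$. Put
\[
\psi^{(k)}=\prod_{j=1}^k\rho_{t_j-t_{j-1}}(x_j-x_{j-1})\qquad\text{for }0=t_0<t_1<\dots<t_k<1,\quad x_0=0 .
\]

\begin{theorem}[Long-range directed polymer]\label{thm:polymer}
Assume \eqref{strict} or $\gamma=1$, and
\[
\frac d{d+\alpha}<\gamma<\min\Big(2,\,1+\frac\alpha d\Big).
\]
If $\beta_NV_Na_N^{-d}\to\hb$, then, in law and jointly with the noise,
\[
Z_N=\mathrm E\prod_{n=1}^N\big(1+\beta_N(\omega_{n,S_n}-m_N)\big)\longrightarrow\Phi(\hb).
\]
Conversely, $X(\psi^{(1)})$ does not exist if $\gamma\ge1+\alpha/d$. Nor does it exist if $\alpha<2$, $\rho_1$ is isotropic and $\gamma\le d/(d+\alpha)$.
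\end{theorem}

The range $\gamma>1$ is \cite[Theorem 3.5]{Go}, and the simple random walk is treated in \cite{BL21}. The new range is $\gamma\le1$ for long-range walks.

\subsection{Further comments}

\subsubsection*{What is not settled}
In the non-strict Cauchy case we prove only the sufficient condition of Theorem~\ref{thm:mix}. If $c_+\ne c_-$, no necessary and sufficient condition can depend only on $|\psi_\delta^{(k)}-\psi^{(k)}|$. Indeed $\zeta(B)$ then has the law of $|B|Y+(c_+-c_-)|B|\log|B|$ for a fixed variable $Y$. For $f_n=\frac n{\log n}\ind_{(0,1/n]}$ we get $X(f_n)\to c_--c_+\neq0$ in probability. If the sign of $f_n$ is reversed on half of its support, the limit is $0$. Taking for $\omega_x$ the rescaled masses of the cells under $\zeta$ turns this into a discrete example.

\subsubsection*{The role of stability and of condition (M)}
Theorem~\ref{thm:cont} has no Gaussian analogue. If $G_1,G_2$ are independent standard Gaussians, then $U_k=\mathrm{Re}\,(G_1+iG_2)^k/\sqrt{k!}$ lies in the $k$th Wiener chaos. The series $\sum\hb^kU_k$ is a.s.\ entire, although $\|U_k\|_2^2=2^{k-1}$.

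Condition (M) cannot be dropped for a general disorder. If $\P(\omega=0)>0$, a single monomial of degree $k_\delta\to\infty$ vanishes with probability tending to one, however large its coefficient.

\subsubsection*{The logarithm is needed}
Take disjoint boxes $B_{n,1},\dots,B_{n,k}$, $n\ge2$, of volume $n^{-2}$. Let $f$ be constant on the permutations of $B_{n,1}\times\dots\times B_{n,k}$, with $f^\gamma=n^{2k-1}(\log n)^{-k}$ there, and zero elsewhere. Then $\int|f|^\gamma(\log_+|f|)^s<\infty$ for $s<k-1$. On the other hand, the $n$th block gives a term larger than $t$ in the supremum $M_{\nu_*}(f)$ of Section~\ref{sec:Lp} with probability of order $1/(n\log n)$. By the Borel--Cantelli lemma and Proposition~\ref{prop:cover}, $\nn f=\infty$.

\subsubsection*{Comparison of conventions}
In the setting of \cite{Go}, the multiple integrals defined there agree with ours, since both are continuous in $L^q$ and they agree on simple kernels. The noise $\zeta_\delta$ is tight in $H^{-s}_{\rm loc}$ for $s>D/2$ \cite[Appendix~A]{Go}, and smooth functions and simple kernels of order one approximate each other in $L^q$. So our joint convergence is equivalent to the one stated there.

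\subsection{Organisation of the rest of the article}
Section~\ref{sec:Lp} compares the $p$th moment of a chaos with that of its largest term, and Section~\ref{sec:geo} bounds the geometric mean from below. Theorems~\ref{thm:est}--\ref{thm:limit} are proved in Section~\ref{sec:proofs}, the explicit conditions in Section~\ref{sec:explicit}, and the results on disordered systems in Section~\ref{sec:systems}.

\section{$L^p$ estimates for chaos}\label{sec:Lp}

\subsection{The covering norm and the largest term}
Let $\eta$ be a Poisson process on $E$ with intensity $\mu=\dd x\otimes\nu$. For $I=\{(x_i,z_i)\}_{i\le k}$ put $F(I)=|f(x_1,\dots,x_k)|z_1\cdots z_k$, and
\[
M_\nu(f)=\sup_{I\subset\eta,\,|I|=k}F(I),\qquad \Sigma_\nu(f)=\Big(\sum_{I\subset\eta,\,|I|=k}F(I)^2\Big)^{1/2}.
\]
We use the multivariate Mecke formula \cite[Theorem 4.4]{LP}: for $H\ge0$,
\[
\E\sum_{J\subset\eta,\,|J|=j}H(J,\eta)=\frac1{j!}\int_{E^j}\E H(J,\eta\cup J)\,\mu^{\otimes j}(\dd J).
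\]

\begin{proposition}\label{prop:cover}
For every $\nu$ and $f$, we have $\E M_\nu(f)^p\le\nn f_\nu^p\le2^k\,\E M_\nu(f)^p$.
\end{proposition}

\begin{proof}
If $(h_j)$ is admissible in \eqref{norm}, then $M_\nu(f)^p\le\sum_{J\subset\eta,|J|\le k}h_{|J|}(J)$ a.s. Taking expectations gives the first inequality.

For the second, let $G(\chi)=\sup_{I\subset\chi,|I|=k}F(I)^p$ for a configuration $\chi$, and define
\[
h_{|J|}(J)=\int_0^\infty\P\Big(G(\eta\cup J)>t,\ \ G\big((\eta\cup J)\setminus\{y\}\big)\le t\ \text{ for all }y\in J\Big)\,\dd t .
\]
Fix a $k$-element set $I$, which a.s.\ does not meet $\eta$, and let $t<F(I)^p$. Since $G(\eta\cup I)>t$, there is a minimal $J\subset I$ with $G(\eta\cup J)>t$, and for this $J$ the event above occurs. Hence $\sum_{J\subset I}h_{|J|}(J)\ge F(I)^p$, so $(h_j)$ is admissible. By the Mecke formula its cost is
\[
\int_0^\infty\E\,\#\big\{J\subset\eta:\ |J|\le k,\ G(\eta)>t,\ G(\eta\setminus\{y\})\le t\text{ for all }y\in J\big\}\,\dd t .
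\]
If $G(\eta)>t$, pick $I\subset\eta$ with $F(I)^p>t$. Every set $J$ counted is contained in $I$. The cost is thus at most $2^k\int_0^\infty\P(G(\eta)>t)\,\dd t$.
\end{proof}

\begin{lemma}\label{lem:dom}
Let $(W_i)$ and $(W_i')$ be two families of independent nonnegative variables. Suppose that $\P(W_i>t)\le K\,\P(W_i'>t)$ for all $i$ and $t>0$, where $K\ge1$. Then, for $a_I\ge0$,
\[
\E\sup_{|I|=k}(a_IW^I)^p\le K^k\,\E\sup_{|I|=k}(a_I(W')^I)^p .
\]
\end{lemma}

\begin{proof}
By monotone convergence we may take the families finite. Replace each $W_i$ by $0$, independently, with probability $1-1/K$. The new variables are stochastically dominated by the $W_i'$, and a given maximizing set survives with probability $K^{-k}$.
\end{proof}

Let $\mathsf R_i$ be i.i.d.\ with $\P(\mathsf R_i\le t)=\exp(-t^{-\gamma})$. Keeping only the largest atom in each box, we see that for a simple kernel
\begin{equation}\label{Msimple}
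M_{\nu_*}(g)\overset{d}{=}\max_I|a_I|\prod_{i\in I}|B_i|^{1/\gamma}\mathsf R_i .
\end{equation}
For $\nu_\delta$, the largest atom in a cell has tail $1-e^{-T(tV_\delta)}$, which lies between $T(tV_\delta)/2$ and $T(tV_\delta)$. So, under \eqref{strict}, Proposition~\ref{prop:cover} and Lemma~\ref{lem:dom} give
\begin{equation}\label{Mdisc}
\nn f_\delta\asymp\Big\|\sup_I|f(I)\xi^I|\Big\|_p\qquad\text{for discrete kernels }f .
\end{equation}
For $\nu_*$, the largest atom in a cell has tail $1-\exp(-v_\delta t^{-\gamma})$. If $T(t)\sim C_0t^{-\gamma}$, this and $T(tV_\delta)$ are both comparable to $\min(1,v_\delta t^{-\gamma})$, uniformly in $t$ and $\delta$. In that case $\nn f_\delta\asymp\nn f$ for discrete kernels.

\subsection{One variable at a time}

\begin{lemma}\label{lem:one}
Assume \eqref{strict} and let $p<p'<\gamma$. There is $K$ such that, for all vectors $A,B$ in a real Hilbert space,
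\[
\big\|\,|A+\omega B|\,\big\|_{p'}\le\big\|\max(|A|,K|\omega||B|)\big\|_p .
\]
\end{lemma}

\begin{proof}
By homogeneity and continuity, take $|A|=1$ and $|B|=1/t$. Concavity of $s\mapsto s^{p'/2}$ gives $|A+y|^{p'}\le1+p'\langle A,y\rangle+|y|^2$. We use this when $|y|\le1$, and $|A+y|^{p'}\le4|y|^{p'}$ when $|y|>1$. For large $t$, \eqref{strict} and Karamata's theorem \cite[\S1.5--1.6]{BGT} yield
\[
\E|A+\omega B|^{p'}\le1+\frac{2|\E\omega\ind_{|\omega|\le t}|}t+\frac{\E\omega^2\ind_{|\omega|\le t}}{t^2}+\frac{4\,\E|\omega|^{p'}\ind_{|\omega|>t}}{t^{p'}}\le1+C_1T(t).
\]
On the other side, $\E\max(1,K|\omega|/t)^p\ge1+(2^p-1)T(2t/K)$. Choose $K_0$ with $(2^p-1)(K_0/2)^\gamma>C_1$. By regular variation there is $t_0$ such that the last quantity is at least $1+C_1T(t)$ for $t\ge t_0$ and $K\ge K_0$. As $1/p'<1/p$, the lemma follows for $t\ge t_0$. For $t\le t_0$ the left side is at most $\|t_0+|\omega|\|_{p'}/t$ and the right side is at least $K\|\omega\|_p/t$, so it suffices to enlarge $K$.
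\end{proof}

\begin{lemma}\label{lem:tensor}
Let $0\le r<s$, and let $W_1,\dots,W_n\ge0$ be i.i.d.\ with $\|\max(a,a'W_1)\|_s\le\|\max(a,Ka'W_1)\|_r<\infty$ for all $a,a'\ge0$. Then, for all $a_I\ge0$, $I\subset\{1,\dots,n\}$,
\[
\|\max_Ia_IW^I\|_s\le\|\max_Ia_IK^{|I|}W^I\|_r .
\]
\end{lemma}

\begin{proof}
Write the maximum as $G(W,W_n)$ with $W=(W_i)_{i<n}$. For fixed $W_n$ it is a maximum of the same kind in $W$. For fixed $W$ it has the form $\max(a,a'W_n)$. Induction, Minkowski's integral inequality (with $r\downarrow0$ if $r=0$) and the hypothesis give, in turn,
\begin{align*}
\|G(W,W_n)\|_s&\le\big\|\,\|G(KW,W_n)\|_{L^r(W)}\big\|_{L^s(W_n)}\\
&\le\big\|\,\|G(KW,W_n)\|_{L^s(W_n)}\big\|_{L^r(W)}\le\|G(KW,KW_n)\|_r .\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:poly}
Let $\omega_1,\dots,\omega_n$ be i.i.d.\ and satisfy \eqref{strict}. Put
\[
P=\sum_{|I|=k}a_I\omega^I,\qquad\Sigma=\Big(\sum_{|I|=k}(a_I\omega^I)^2\Big)^{1/2},\qquad M=\max_{|I|=k}|a_I\omega^I| .
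\]
For $p<p'<\gamma$ we have $\|P\|_p\asymp\|\Sigma\|_p\asymp\|M\|_p\asymp\|M\|_{p'}$, uniformly in $n$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:one} also holds with $p$ on both sides. In the two inductions below, $I$ runs over all subsets of $\{1,\dots,n\}$.

\emph{From $P$ to $\Sigma$.} We claim that, for coefficients in any Hilbert space $\mathcal H$,
\[
\E\Big|\sum_Ia_I\omega^I\Big|^p\le\E\Big(\sum_IK^{2|I|}|a_I|^2(\omega^I)^2\Big)^{p/2}.
\]
Write the polynomial as $P_0+\omega_nP_1$, with $P_0,P_1$ free of $\omega_n$. By Lemma~\ref{lem:one} its $p$th moment is at most $\E|(P_0,K\omega_nP_1)|^p$, the norm being that of $\mathcal H\oplus\mathcal H$. Given $\omega_n$, this is a polynomial in $n-1$ variables, and the claim follows by induction. So $\|P\|_p\le K^k\|\Sigma\|_p$.

\emph{From $\Sigma$ to $M$.} We claim that $\E(\sum_I(a_I\omega^I)^2)^{p/2}\le\E\max_I(K^{|I|}|a_I\omega^I|)^p$ for real coefficients. Write the sum as $\Sigma_0^2+\omega_n^2\Sigma_1^2$. Lemma~\ref{lem:one} with $A\perp B$ bounds the left side by $\E\max(\Sigma_0,K|\omega_n|\Sigma_1)^p$. Moreover
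\[
\max(\Sigma_0,K|\omega_n|\Sigma_1)^2\le\sum_{I\not\ni n}\max\big(|a_I|,K|\omega_n||a_{I\cup\{n\}}|\big)^2(\omega^I)^2 .
\]
Induction, conditionally on $\omega_n$, proves the claim. So $\|\Sigma\|_p\le K^k\|M\|_p$.

\emph{Changing the exponent.} For $A\perp B$ we have $\max(|A|,|\omega||B|)\le|A+\omega B|$. Lemmas~\ref{lem:one} and~\ref{lem:tensor} therefore give $\|M\|_{p'}\le K^k\|M\|_p$.

\emph{From $M$ to $P$.} Let $\omega'$ be an independent copy of $\omega$, and let $\epsilon_i$ be independent uniform signs. The variables $\tilde\omega_i=\frac12(\omega_i+\omega_i')+\frac12\epsilon_i(\omega_i-\omega_i')$ are i.i.d.\ with the law of $\omega$. As a function of $\epsilon$, $P(\tilde\omega)$ is a multilinear polynomial of degree at most $k$. For $|I|=k$, the coefficient of $\epsilon^I$ is $2^{-k}a_I(\omega-\omega')^I$.

Bonami's inequality $\|\cdot\|_4\le3^{k/2}\|\cdot\|_2$ \cite[Ch.~9]{OD} and H\"older's inequality give $\|\cdot\|_2\le C^k\|\cdot\|_p$ for such polynomials. The $L^2$ norm dominates each coefficient. Hence
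\[
\big\|\max_I|a_I(\omega-\omega')^I|\big\|_p\le C^k\|P\|_p .
\]
Finally, $\P(|\omega-\omega'|>t)\ge T(2t)(1-T(t))$, so $T(t)\le C\,\P(|\omega-\omega'|>t)$ for large $t$, and then for all $t>0$. Lemma~\ref{lem:dom} gives $\|M\|_p\le C^k\|P\|_p$.
\end{proof}

For $p>1$ there is a lower bound that does not require homogeneity.

\begin{lemma}\label{lem:nonhom}
Let $p>1$, and let $\omega_1,\dots,\omega_n$ be independent, centered and in $L^p$. There is $L=L(p)$ such that $\E|\sum_Ia_I\omega^I|^p\ge\E\max_I(L^{-|I|}|a_I\omega^I|)^p$, where $I$ runs over all subsets.
\end{lemma}

\begin{proof}
Let $A,B$ be vectors in a normed space with $|A|=1$, and let $\phi$ be a norming functional for $A$. Put $y=|\omega_n||B|$. The quantity $|A+\omega_nB|^p-1-p\,\omega_n\phi(B)$ is nonnegative by convexity. For a suitable $L$, it is at least $(y-1)^p-1-py\ge(y/L)^p$ when $y\ge L$. Taking expectations and using homogeneity,
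\[
\E|A+\omega_nB|^p\ge\E\max(|A|,|\omega_n||B|/L)^p .
\]
Now argue by induction on $n$, for coefficients in any normed space. This is the first step of the preceding proof, with the maximum norm on the direct sum.
\end{proof}

\subsection{A mixed-norm bound}

\begin{lemma}\label{lem:mix}
For $\nu=\nu_*$ or $\nu=\nu_\delta$, we have $\|\Sigma_\nu(f)\|_p\le C^k\|f\|_{\mix}$.
\end{lemma}

\begin{proof}
By Karamata's theorem, $\int_{z>1}z^p\,\dd\nu$ and $\int_{z\le1}z^q\,\dd\nu$ are bounded by a constant. Split $\eta$ into the independent processes $\eta'$ and $\eta''$ of atoms with $z>1$ and $z\le1$. Since $p<q\le2$,
\[
\Sigma_\nu(f)^p\le\sum_{J\subset\eta',\,|J|\le k}\Big(\sum_{J'\subset\eta'',\,|J'|=k-|J|}F(J\cup J')^q\Big)^{p/q}.
\]
Integrate over $\eta''$ using Jensen's inequality, and apply the Mecke formula to both processes.
\end{proof}

\section{The geometric mean of a stable chaos}\label{sec:geo}

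All logarithms below have integrable positive part, so their expectations are defined in $[-\infty,\infty)$.

\begin{lemma}\label{lem:frechet}
Let $M=\max_{|I|=k}a_I\mathsf R^I$, with finitely many $a_I\ge0$. Then
\[
\Big(\sum_Ia_I^\gamma\Big)^{1/\gamma}\le\|M\|_0\qquad\text{and}\qquad\|M\|_p\le C^k\|M\|_0 .
\]
\end{lemma}

\begin{proof}
For $s\ge0$,
\[
\E\log\max(1,s\mathsf R)=\frac1\gamma\int_0^{s^\gamma}\frac{1-e^{-y}}y\,\dd y\ge\frac1\gamma\int_0^{s^\gamma}\frac{\dd y}{1+y}=\frac1\gamma\log(1+s^\gamma).
\]
For $c\le1$ we have $\E\max(1,cs\mathsf R)^p\le1+Cc^p\min(s^\gamma,s^p)$. Also $(1+s^\gamma)^{p/\gamma}\ge1+(2^{p/\gamma}-1)\min(s^\gamma,s^p)$. So, for $c$ small and all $a,s\ge0$,
\[
\|\max(a,cs\mathsf R)\|_p\le(a^\gamma+s^\gamma)^{1/\gamma}\le\|\max(a,s\mathsf R)\|_0 .
\]
Lemma~\ref{lem:tensor} with $r=0$ gives the second assertion.

For the first, write $M=\max(M_0,\mathsf R_nM_1)$. The last display and the convexity of $(s,t)\mapsto\log(e^s+e^t)$ give $\|M\|_0^\gamma\ge\|M_0\|_0^\gamma+\|M_1\|_0^\gamma$. Conclude by induction on the number of variables.
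\end{proof}

\begin{proposition}\label{prop:geo}
Let $Y_1,\dots,Y_n$ be i.i.d., non-degenerate and strictly $\gamma$-stable, with $\gamma\in(0,2)$. Let $P(y)=\sum_{|I|=k}a_Iy^I$. Then
\[
\|P(Y)\|_0\ge C^{-k}\big\|\max_I|a_I|\mathsf R^I\big\|_0 ,
\]
where $C$ depends only on the law of $Y_1$.
\end{proposition}

\begin{proof}
We first prove the bound for a complex stable variable, for which cancellations can be controlled, and then transfer it to $Y$.

\emph{Step 1: complex multipliers.} Let $\mathsf C$ be a standard Cauchy variable, and let $u$ be one of its two complex square roots, chosen uniformly. Then $u$ is symmetric and takes values in $\R\cup i\R$. Also $\E|u|^\gamma<\infty$, because $\gamma<2$.

By the Poisson formula for a half-plane, every $w\in\mathbb C$ satisfies
\[
\E\log|w-\mathsf C|=\log\max(|w+i|,|w-i|)\ge\log\max(|w|,1).
\]
Hence, for $A,B\in\mathbb C$,
\[
\E\log|A+Bu|=\tfrac12\,\E\log|A^2-B^2\mathsf C|\ge\log\max(|A|,|B|).
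\]
Let $u_1,\dots,u_m$ be independent copies of $u$, and let $Q=Q_0+u_mQ_1$ be any multilinear polynomial in them. Then $\E\log|Q|\ge\max(\E\log|Q_0|,\E\log|Q_1|)$. By induction, $\E\log|Q|$ is at least the logarithm of the modulus of each coefficient of $Q$.

\emph{Step 2: a complex stable variable.} For $i\le n$, let $(\Gamma_{i,j})_{j\ge1}$ be the arrival times of independent unit-rate Poisson processes, and let $u_{i,j}$ be independent copies of $u$. Put
\[
Z_i^{(m)}=\sum_{j\le m}\Gamma_{i,j}^{-1/\gamma}u_{i,j}.
\]
By the LePage series theorem \cite[\S1.4]{ST}, $Z_i^{(m)}$ converges a.s.\ to a variable $Z_i$ whose real and imaginary parts are symmetric $\gamma$-stable. These two parts have the same law. They are independent, since they are built from disjoint parts of a marked Poisson process. So, for some $c>0$,
\begin{equation}\label{Zlaw}
Z\overset d=c\,\big(Y-Y'+iY''-iY'''\big),
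\end{equation}
where $Y',Y'',Y'''$ are independent copies of the vector $Y$.

Given the $\Gamma_{i,j}$, the variable $P(Z^{(m)})$ is multilinear in the $u_{i,j}$. The coefficient of $\prod_{i\in I}u_{i,1}$ is $a_I\prod_{i\in I}\Gamma_{i,1}^{-1/\gamma}$, and $\Gamma_{i,1}^{-1/\gamma}$ has the law of $\mathsf R_i$. Step 1 gives
\[
\E\log|P(Z^{(m)})|\ge\E\log\max_I|a_I|\mathsf R^I .
\]
L\'evy's inequality, applied given the $\Gamma_{i,j}$, yields $\P(|Z_i^{(m)}|>t)\le2\P(|Z_i|>t)$. So the variables $\log_+|P(Z^{(m)})|$ are uniformly integrable. By the reverse Fatou lemma, the last display holds with $Z$ in place of $Z^{(m)}$.

\emph{Step 3: back to real variables.} If $Q$ is a polynomial in one variable of degree at most $k$, and $|w|\le1$, then
\begin{equation}\label{remez}
\log|Q(w)|\le k\log(6e)+\int_0^1\log|Q(t)|\,\dd t .
\end{equation}
It suffices to check this for $Q(t)=t-z$. If $|z|\le2$, the left side is at most $\log3$ and the integral is at least $-\log(2e)$. If $|z|>2$, then $|w-z|\le3|t-z|$ for all $t\in[0,1]$.

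Apply \eqref{remez} in each variable of $P(Y+t_1Y'+t_2Y''+t_3Y''')$, at the point $(-1,i,-i)$. For $t\in[0,1]^3$, strict stability shows that the argument of $P$ has the law of $(1+t_1^\gamma+t_2^\gamma+t_3^\gamma)^{1/\gamma}Y$. Since $P$ is homogeneous of degree $k$, \eqref{Zlaw} gives
\[
\E\log|P(Z)|\le k\log c+3k\log(6e)+\frac k\gamma\log4+\E\log|P(Y)| .
\]
Together with Step 2, this proves the proposition.
\end{proof}

We record how such bounds give small ball estimates. Suppose that $0<\|U\|_p\le C^k\|U\|_0<\infty$ with $k\ge1$, and normalize $\|U\|_p=1$. Then $\E\log_+|U|\le1/p$, so $\E\log_-|U|\le k\log C+1/p$. By Markov's inequality,
\begin{equation}\label{ballgen}
\P\big(|U|\le e^{-uk}\|U\|_p\big)\le C'/u\qquad(u>0).
\end{equation}

\section{Multiple L\'evy integrals and scaling limits of polynomial chaos}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:est}}
We write $M$ and $\Sigma$ for $M_{\nu_*}$ and $\Sigma_{\nu_*}$. Both are subadditive in $f$, and $M\le\Sigma$.

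\emph{Step 1: simple kernels.} For simple $g$, the variable $X(g)$ has the law of $\sum_Ia_I\prod_{i\in I}|B_i|^{1/\gamma}Y_i$. The tails of $|Y|$ and $\mathsf R$ are both comparable to $\min(1,t^{-\gamma})$. Proposition~\ref{prop:poly}, Lemma~\ref{lem:dom} and \eqref{Msimple} give $\|X(g)\|_p\le C^k\|M(g)\|_p$. Proposition~\ref{prop:geo} and Lemma~\ref{lem:frechet} give
\begin{equation}\label{low}
\|M(g)\|_p\le C^k\|M(g)\|_0\le C^{2k}\|X(g)\|_0 .
\end{equation}
Next, $\Sigma(g)^2$ has the law of $\sum_Ia_I^2\prod_{i\in I}|B_i|^{2/\gamma}\Theta_i$. Here the $\Theta_i$ are i.i.d.\ positive $\gamma/2$-stable variables with $\P(\sqrt{\Theta_i}>t)\sim t^{-\gamma}$. Proposition~\ref{prop:poly}, applied to $\sqrt{\Theta_i}$ with random signs, and Lemma~\ref{lem:dom} give
\begin{equation}\label{SM}
\|\Sigma(g)\|_p\le C^k\|M(g)\|_p .
\end{equation}

\emph{Step 2: density.} Let $f$ be bounded with compact support in $\Omega^k$. Averaging over dyadic blocks and discarding the diagonal ones gives simple kernels $g_n\to f$ a.e., uniformly bounded and with a common compact support. Then $\|f-g_n\|_{\mix}\to0$, so $\|\Sigma(f-g_n)\|_p\to0$ by Lemma~\ref{lem:mix}. Hence \eqref{SM} holds for $f$. By monotone convergence it holds for every kernel.

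If $\nn f<\infty$, it follows that $\Sigma(f)\in L^p$. By dominated convergence, the bounded compactly supported truncations $f_n$ of $f$ satisfy $\|\Sigma(f-f_n)\|_p\to0$. So there are simple kernels $g_n$ with $g_n\to f$ a.e.\ and $\nn{f-g_n}\to0$.

\emph{Step 3: proof of (i).} For such a sequence, $X(g_n)$ is Cauchy in $L^p$, and $M(g_n)\to M(f)$ in $L^p$. The upper bound of Step 1 passes to the limit. By the reverse Fatou lemma, so do the bounds $\|M\|_p\le C^k\|M\|_0$ and $\|M\|_p\le C^{2k}\|X\|_0$ from \eqref{low}. With Proposition~\ref{prop:cover} this proves \eqref{two}, and \eqref{ball} follows from \eqref{ballgen}.

Conversely, let $g_n\to f$ a.e.\ be simple kernels such that $X(g_n)$ converges in probability. By \eqref{ball}, $\nn{g_n-g_m}\to0$ as $n,m\to\infty$. Since $M(f-g_n)\le\liminf_mM(g_m-g_n)$ a.s., Fatou's lemma gives $\nn{f-g_n}\to0$. Thus $\nn f<\infty$, and the limit of $X(g_n)$ is the variable constructed above.

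\emph{Step 4: proof of (ii) and (iii).} For finitely supported $f$, (ii) follows from Proposition~\ref{prop:poly} and \eqref{Mdisc}. By monotone convergence, the comparisons between $\Sigma$ and $M$ in that proposition extend to infinite families. As in Step 2, the restrictions of $f$ to finite sets exhausting $\Omega_\delta$ then converge to $f$ for $\nn\cdot_\delta$, whenever $\nn f_\delta<\infty$. This proves (ii).

Independence of $p$ follows from Proposition~\ref{prop:poly} for $\nn\cdot_\delta$, and from (i) for $\nn\cdot$. The comparison for power tails was proved after \eqref{Mdisc}. \qed

\subsection{Proof of Theorem~\ref{thm:cont}}
We shall repeatedly use that, with $r=\min(p,1)$,
\begin{equation}\label{sum}
\Big\|\sum_kR^k|U_k|\Big\|_p^r\le\sum_kR^{kr}\|U_k\|_p^r .
\end{equation}
Together with \eqref{two}, this shows that (b) implies (a) and the last assertion, since (b) does not depend on $p$.

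Assume (a), and fix $u$ so that the right side of \eqref{ball} is at most $1/2$. For each $\hb>0$ we have $\hb^kX(\psi^{(k)})\to0$ in probability. Hence $\hb^ke^{-uk}\nn{\psi^{(k)}}\le1$ for all large $k$. As $\hb$ is arbitrary, (b) holds. \qed

\subsection{Proof of Theorem~\ref{thm:limit}}
The basic observation concerns a simple kernel $g$:
\begin{equation}\label{same}
X_\delta(g_\delta)=\sum_Ia_I\prod_{i\in I}\zeta_\delta(B_i).
\end{equation}
This is a fixed continuous function of finitely many values of the noise, and $X(g)$ is the same function of $\zeta$. Also $g_\delta\to g$ a.e., boundedly and with a common compact support, so $\|g_\delta-g\|_{\mix}\to0$. Fix $p'\in(p,\gamma)$.

\emph{Sufficiency.} Assume (K1) and (K2). For each $R$, (K2) gives $\nn{\psi_\delta^{(k)}}_\delta\le C_RR^{-k}$ for all $k$ and all small $\delta$. By Theorem~\ref{thm:est} and \eqref{sum}, (M) holds, with any exponent less than $\gamma$.

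For the same reason, given $R$ and $\varepsilon$, there is $m$ such that the terms of order $k>m$ contribute at most $\varepsilon$ to $\|\sup_{|\hb|\le R}|\Phi_\delta|\|_p$ for small $\delta$. The same is true for $\Phi$. By (K1) we can choose simple kernels $g^{(0)},\dots,g^{(m)}$ such that the polynomials
\[
G_\delta(\hb)=\sum_{k\le m}\hb^kX_\delta(g_\delta^{(k)}),\qquad G(\hb)=\sum_{k\le m}\hb^kX(g^{(k)})
\]
satisfy
\[
\limsup_{\delta\downarrow0}\Big\|\sup_{|\hb|\le R}|\Phi_\delta-G_\delta|\Big\|_p+\Big\|\sup_{|\hb|\le R}|\Phi-G|\Big\|_p\le C\varepsilon .
\]
By \eqref{same}, $G_\delta\to G$ in law jointly with the noise. As $R$ and $\varepsilon$ are arbitrary, (L) follows. The statement on moments follows by uniform integrability.

\emph{Necessity.} Cauchy's estimate gives
\begin{equation}\label{cauchy}
R^k|X_\delta(\psi_\delta^{(k)})|\le\sup_{|\hb|\le R}|\Phi_\delta(\hb)| .
\end{equation}
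So (M) implies (K2), by Theorem~\ref{thm:est}(ii).

Assume (L), and fix $k$ and a simple kernel $g$. Taylor coefficients are continuous functionals. So, by \eqref{same}, the variable $U_\delta=X_\delta(\psi_\delta^{(k)}-g_\delta)$ converges in law to $X(\psi^{(k)}-g)$. Since $\|U_\delta\|_{p'}\le C^k\|U_\delta\|_p$, the Paley--Zygmund inequality gives $\P(|U_\delta|\ge\|U_\delta\|_p/2)\ge c_k>0$. Tightness then shows that $U_\delta$ is bounded in $L^p$, and so in $L^{p'}$. Hence $\|U_\delta\|_p\to\|X(\psi^{(k)}-g)\|_p$, and
\[
\limsup_{\delta\downarrow0}\nn{\psi_\delta^{(k)}-g_\delta}_\delta\le C^k\nn{\psi^{(k)}-g}.
\]
Simple kernels are dense, so (K1) holds.

\emph{Proof of (i).} Lemma~\ref{lem:nonhom} extends to $\Phi_\delta$ by restricting to finite sets and passing to the limit. With \eqref{Mdisc} it gives $\hb^k\nn{\psi_\delta^{(k)}}_\delta\le C^k\|\Phi_\delta(\hb)\|_p$, whence (K2). In particular $\Phi_\delta(1)$ is bounded in $L^{p'}$.

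Given $k$ and $\varepsilon$, choose $m\ge k$ and simple kernels $g^{(0)},\dots,g^{(m)}$ with $\nn{\psi^{(k)}-g^{(k)}}\le\varepsilon$ and $\|\Phi(1)-G(1)\|_p\le\varepsilon$. The variable $\Phi_\delta(1)-G_\delta(1)$ converges in law to $\Phi(1)-G(1)$. It is bounded in $L^{p'}$, since $G_\delta(1)$ is, by Lemma~\ref{lem:mix}. So its $L^p$ norm converges. Lemma~\ref{lem:nonhom} now gives $\limsup_\delta\nn{\psi_\delta^{(k)}-g_\delta^{(k)}}_\delta\le C^k\varepsilon$, which proves (K1).

\emph{Proof of (ii).} If $\omega$ is strictly stable, then \eqref{ball} holds for $X_\delta$ and $\nn\cdot_\delta$, by the proof of Theorem~\ref{thm:est}(i). Fix $u$ so that its right side is at most $1/2$. By (L), for each $R$ there is $K$ such that the right side of \eqref{cauchy} exceeds $K$ with probability at most $1/4$, for all small $\delta$. Hence $R^ke^{-uk}\nn{\psi_\delta^{(k)}}_\delta\le K$ for all $k\ge1$, and the constant terms converge. This gives (K2), and so (M).

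\emph{Proof of (iii).} Here $\nn\cdot_\delta\asymp\nn\cdot$ on discrete kernels, and $\nn{g_\delta-g}\to0$ for simple $g$ by Lemma~\ref{lem:mix}. By density, (K1) is then equivalent to $\nn{\psi_\delta^{(k)}-\psi^{(k)}}\to0$ for each $k$. Given Theorem~\ref{thm:cont}(b), condition \eqref{sharp} implies this and (K2). The converse follows by dominated convergence in $k$. \qed

\section{Proof of the explicit conditions}\label{sec:explicit}

\subsection{Proof of Proposition~\ref{prop:explicit}}
For simple $g$, Lemma~\ref{lem:frechet} and \eqref{Msimple} give $\|g\|_{L^\gamma}\le\|M(g)\|_p$. Density, Fatou's lemma and Proposition~\ref{prop:cover} then give $\|f\|_{L^\gamma}\le\nn f$. The bound by $\|f\|_{\mix}$ follows from Lemma~\ref{lem:mix} and Proposition~\ref{prop:cover}.

Now let $|\Omega|<\infty$. By H\"older's inequality, the $j$th term of $\|f\|_{\mix}^p$ is at most $|\Omega|^{j(1-p/q)}\binom kj^{p/q}\|f\|_{L^q}^p$. For $k\ge2$ we have $(\log_+y)^{k-1}/(k-1)!\le(q-\gamma)^{1-k}y^{q-\gamma}$. This bounds $\|f\|_{\log}$ by $C^k\|f\|_{L^q}$; for $k=1$ use H\"older's inequality.

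It remains to bound $\nn f$ by $\|f\|_{\log}$. By monotone convergence we may assume that $f$ is bounded with compact support. Let $t>\|f\|_{\log}$, $z_0=\max(1,4|\Omega|)^{1/\gamma}$ and $L=2^{(k+1)/\gamma}$. The probability that $\eta$ has an atom with $z>z_0$ is at most $1/4$.

Put $u_i=(z_0/z_i)^\gamma$ and $s(x)=(|f(x)|/Lt)^\gamma$. The expected number of $k$-element sets $I\subset\eta$ with all $z_i\le z_0$ and $F(I)>Lz_0^kt$ is
\[
\frac{z_0^{-k\gamma}}{k!}\int_{\Omega^k}\mathrm{Leb}\Big\{u\in[1,\infty)^k:\prod_iu_i<s(x)\Big\}\dd x\le\frac1{k!}\int_{\Omega^k}\frac{s\,(\log_+s)^{k-1}}{(k-1)!}\le\frac{\gamma^{k-1}}{L^\gamma}\le\frac14 .
\]
Thus $\P(M(f)\le Lz_0^kt)\ge1/2$. On the other hand $\|M(f)\|_p\le C^k\|M(f)\|_0$, by Step 3 of the proof of Theorem~\ref{thm:est}. So \eqref{ballgen} gives $\|M(f)\|_p\le C^kLz_0^kt$. \qed

\subsection{Proof of Theorem~\ref{thm:mix}}
It is enough to show that
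\begin{equation}\label{mixX}
\|X_\delta(f)\|_p\le C^k\|f\|_{\mix}\qquad\text{and}\qquad\|X(g)\|_p\le C^k\|g\|_{\mix}
\end{equation}
for finitely supported discrete $f$ and simple $g$. Indeed, these kernels are dense for $\|\cdot\|_{\mix}$ by dominated convergence. The sufficiency part of the proof of Theorem~\ref{thm:limit} then applies, with $\|\cdot\|_{\mix}$ in place of both quasi-norms.

Under \eqref{strict}, \eqref{mixX} is already proved. So let $\gamma=1$, and hence $p<1<q$. Write $\xi_x=\xi_x'+\xi_x''$, with $\xi'_x=\omega_x\ind_{|\omega_x|>V_\delta}/V_\delta$. Then $\xi''_x$ is centered, and Karamata's theorem gives $\E|\xi'_x|^p\le Cv_\delta$ and $\E|\xi''_x|^q\le Cv_\delta$.

The pointwise inequality $|a+y|^q\le|a|^q+q\,\mathrm{sgn}(a)|a|^{q-1}y+2|y|^q$, which underlies \cite{vBE}, gives by induction
\[
\E\Big|\sum_{J'}c_{J'}(\xi'')^{J'}\Big|^q\le\sum_{J'}|c_{J'}|^q(2Cv_\delta)^{|J'|}.
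\]
Expand $X_\delta(f)=\sum_J(\xi')^J\sum_{J'}f(J\cup J')(\xi'')^{J'}$, where $J'$ is disjoint from $J$. For each $J$ the two factors are independent. Subadditivity of $|\cdot|^p$ and Jensen's inequality yield
\[
\E|X_\delta(f)|^p\le\sum_J(Cv_\delta)^{|J|}\Big(\sum_{J'}|f(J\cup J')|^q(2Cv_\delta)^{|J'|}\Big)^{p/q}\le C^k\|f\|_{\mix}^p .
\]
For $X(g)$, split $\zeta(B_i)$ into the sum of its jumps larger than $1$ in modulus and a centered remainder. The $p$th moment of the first part is at most $C|B_i|$, by subadditivity. The $q$th moment of the second is at most $C|B_i|$, by the Poisson form of the inequality of \cite{vBE}. The same computation applies. \qed

\section{Proofs for disordered systems}\label{sec:systems}

\subsection{Proof of Theorem~\ref{thm:pos}}
We remove the large values of the disorder. The resulting partition function is close to $1$, and the cost of recentering is controlled by the number of occupied sites.

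Take $p\in(1,\gamma)$ and $\beta=\hb J_\delta/V_\delta$, which tends to $0$. For $a\in(0,1)$ put
\[
\kappa=\E[\omega\ind_{\omega>aV_\delta}]\le C_av_\delta V_\delta,\qquad\check\omega=\omega\ind_{\omega\le aV_\delta}+\kappa .
\]
Then $\check\omega$ is centered and larger than $-1$, and $\kappa\to0$ as $\delta\downarrow0$. Let $\check X_\delta$ and $\check Z_\delta$ be defined with $\check\omega$ in place of $\omega$.

Let $\omega'$ be an independent copy of $\omega$. By Jensen's inequality, replacing $\check\omega$ by $\check\omega-\check\omega'$ increases the $L^p$ norm of $\check X_\delta(f)$. These differences are symmetric, so the new norm is at most that of the square function $\Sigma$ of the same polynomial. Moreover $|\check\omega-\check\omega'|\le|\omega|+|\omega'|$, a variable with regularly varying tail bounded by $CT$. Apply Proposition~\ref{prop:poly} to this variable with a random sign, then Lemma~\ref{lem:dom} and \eqref{Mdisc}. We get $\|\check X_\delta(f)\|_p\le C^k\nn f_\delta$, uniformly in $a$.

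For a simple kernel $g$ of order $k\ge1$, orthogonality and Karamata's theorem give
\[
\limsup_{\delta\downarrow0}\E\check X_\delta(g_\delta)^2\le(Ca^{2-\gamma})^k\|g\|_{L^2}^2 .
\]
With (K1) and (K2), we obtain $\lim_{a\downarrow0}\limsup_{\delta\downarrow0}\|\check Z_\delta-1\|_p=0$. Given $\varepsilon>0$, fix $a$ such that $\P(\check Z_\delta<1/2)\le\varepsilon$ for small $\delta$.

For small $\delta$ we have $1+\beta\check\omega\ge1/2$ and $\beta\kappa\le1/4$. Therefore
\[
1+\beta\omega\ge1+\beta\check\omega-\beta\kappa\ge(1+\beta\check\omega)(1-2\beta\kappa)\ge(1+\beta\check\omega)\,e^{-4\beta\kappa}.
\]
Let $\ell=J_\delta v_\delta\sum_x\sigma_x$. Then $\mathrm E_\delta\ell=\|\psi_\delta^{(1)}\|_{L^1}\le C$ and $\beta\kappa\sum_x\sigma_x\le C_a\hb\,\ell$. For every $K$,
\[
Z_\delta\ge e^{-4C_a\hb K}\Big(\check Z_\delta-\mathrm E_\delta\Big[\ind_{\ell>K}\prod_x(1+\beta\check\omega_x\sigma_x)\Big]\Big).
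\]
The subtracted term is nonnegative, with mean $\mathrm P_\delta(\ell>K)\le C/K$. For $K=4C/\varepsilon$ it exceeds $1/4$ with probability at most $\varepsilon$. So $Z_\delta\ge c:=\frac14e^{-4C_a\hb K}$ with probability at least $1-2\varepsilon$, for all small $\delta$. By Theorem~\ref{thm:limit}, $\P(\Phi(\hb)\ge c)\ge1-2\varepsilon$. As $\varepsilon$ is arbitrary, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:polymer}}
We use two classical facts, $\sup_n\mathrm E|S_n/a_n|^\theta<\infty$ for $\theta<\alpha$ and the local limit theorem
\[
\sup_y\big|a_n^d\,\mathrm P(S_n=y)-\rho_1(y/a_n)\big|\to0 ;
\]
see \cite{IL,Gr}. The discrete kernels are
\[
\psi_N^{(k)}=\prod_{j=1}^ka_N^d\,\mathrm P(S_{n_j-n_{j-1}}=y_j-y_{j-1})\qquad\text{for }0=n_0<n_1<\dots<n_k\le N,\quad y_0=0,
\]
and they vanish if two times coincide. They converge a.e.\ to $\psi^{(k)}$.

Choose $r$ with $d/(d+\alpha)<r<\min(\gamma,1)$. H\"older's inequality and the moment bound give $\sum_y\mathrm P(S_1=y)^r<\infty$. Hence $\mathrm E\prod_n(1+|\beta_N||\omega_{n,S_n}-m_N|)$ has a finite $r$th moment. The chaos expansion of $Z_N$ thus converges absolutely a.s., and $Z_N=\Phi_N(\beta_NV_Na_N^{-d})$. We now check the hypotheses of Theorem~\ref{thm:mix}.

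\emph{Step 1: a weighted norm.} The assumption on $\gamma$ allows us to choose $p<\gamma$, $q$ and $\theta$ with
\[
\max(1,\gamma)<q<\min(2,1+\alpha/d),\qquad d(q/p-1)<\theta<\alpha .
\]
For a finite set of points listed in time order, let $w=\prod_j(1+|x_j-x_{j-1}|)$. By the triangle inequality, $w$ does not decrease when points are added. Put $\|f\|_{q,\theta}=\|w^{\theta/q}f\|_{L^q}$.

Since $\theta p/(q-p)>d$, we have $\frac1{j!}\int_{\Omega^j}w^{-\theta p/(q-p)}\le C^j$. By H\"older's inequality, the $j$th term of $\|f\|_{\mix}^p$ is at most $C^j\binom kj^{p/q}\|f\|_{q,\theta}^p$. So $\|f\|_{\mix}\le C^k\|f\|_{q,\theta}$.

\emph{Step 2: uniform bounds.} Let $q'\in[1,1+\alpha/d)$ and $\theta'\in[0,\alpha)$. For $n\le N$ we have $\mathrm P(S_n=y)\le Ca_n^{-d}$ and $\mathrm E(1+|S_n|/a_N)^{\theta'}\le C$. Potter's bound \cite[Theorem 1.5.6]{BGT} gives $(a_N/a_n)^{d(q'-1)}\le C(n/N)^{\tau-1}$ for some $\tau\in(0,1)$.

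For any $L\ge1$, insert the factor $e^{L-Ln_k/N}\ge1$ and sum over the increments. This gives
\[
\|\psi_N^{(k)}\|_{q',\theta'}^{q'}\le e^L\Big(\frac CN\sum_{n=1}^Ne^{-Ln/N}\Big(\frac nN\Big)^{\tau-1}\Big)^k\le e^L\big(C\,\Gamma(\tau)L^{-\tau}\big)^k .
\]
By Fatou's lemma, $\psi^{(k)}$ satisfies the same bound. As $L$ is arbitrary, these norms decay faster than any geometric sequence, uniformly in $N$.

\emph{Step 3: convergence.} Fix $k$. The set $\{w\le K\}$ has finite measure. On it, the bound with $q'>q$ gives uniform integrability of $|\psi_N^{(k)}-\psi^{(k)}|^q$. The bound with $\theta'>\theta$ shows that the contribution of $\{w>K\}$ tends to $0$ as $K\to\infty$, uniformly in $N$. Hence $\|\psi_N^{(k)}-\psi^{(k)}\|_{q,\theta}\to0$. By Steps 1 and 2, Theorem~\ref{thm:mix} applies, and the convergence of $Z_N$ follows.

\emph{The converse.} In both cases $\gamma\neq1$, so \eqref{strict} holds. By Theorem~\ref{thm:est} and Proposition~\ref{prop:explicit}, the existence of $X(\psi^{(1)})$ requires
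\[
\|\psi^{(1)}\|_{L^\gamma}^\gamma=\int_0^1t^{-d(\gamma-1)/\alpha}\,\dd t\int_{\R^d}\rho_1^\gamma<\infty .
\]
The first integral diverges if $\gamma\ge1+\alpha/d$. In the isotropic case with $\alpha<2$ we have $\rho_1(x)\sim c|x|^{-d-\alpha}$ \cite{BG}, so the second diverges if $\gamma\le d/(d+\alpha)$. \qed

\end{document}
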